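\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill $\Box$ \par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\A{\mathbb{A}}
\def\X{\mathcal{X}}
\def\hat{\widehat}

\title{\Large\bf Parameter sensitivities in hybrid limits of reaction networks:\\ optimal rates and an exact criterion on unbounded state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiscale stochastic reaction network can often be approximated by a \emph{piecewise deterministic Markov process} (PDMP). Gupta and Khammash showed that first-order parameter sensitivities converge in this limit when the dynamics stays in a compact set and no low-copy species reacts quickly. We determine what happens without compactness, and we allow fast reactions to be averaged in the same limit. Given moment bounds, the sensitivities of all orders obey weighted bounds uniformly in the scaling parameter $N$ if and only if those of the PDMP obey such bounds. In that case they all converge at an explicit rate $N^{-\delta}$, which is optimal. We give a Jacobian condition that verifies the criterion. We also show that linear growth of the mass-producing reactions, the proposed substitute for compactness, does not suffice.
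\end{abstract}

\section{Introduction}

Inside a cell, genes present in one copy interact with proteins present in thousands, through reactions of very different speeds. The usual model for such a system is a continuous-time Markov chain (CTMC). Its parameters are seldom known well, so one wants the derivatives of expected outputs with respect to them. Estimating these \emph{sensitivities} by exact simulation is costly, because nearly all the effort goes into the most frequent reactions. A remedy is to introduce a scaling parameter $N$ and let $N\to\infty$. Abundant species then follow differential equations, fast reactions are averaged out, and a PDMP remains \cite{KK,CDMR}. This remedy is valid for sensitivities only if the limit commutes with differentiation.

Gupta and Khammash \cite[Theorem 3.2]{GK} established this commutation for first derivatives. Their theorem gives no error bound, requires the dynamics to stay in a compact set, and excludes fast reactions of low-copy species. They ask for an error estimate, and they state that compactness can be traded for a growth condition on mass-producing reactions as in \cite{GK13}. Fast reactions were treated separately in \cite{GK14}, for networks without abundant species and again without a rate. Hashemi et al.\ \cite{HNPV} have a rate for expectations in a finite two-scale model, and rely on \cite{GK14} for sensitivities. None of these results covers the two limits taken together, as both examples in \cite{GK} require.

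More is known about the dynamics itself. Error bounds for hybrid approximations appear in \cite{GAK,DEZ}. Averaging of rapidly switching differential equations is studied in \cite{FGR,GOPS,Kagan}. Expansions for one ergodic fast scale are given in \cite{PTW,MS}, and \cite{MS} controls derivatives in the initial point on a compact manifold. Finite chains with many timescales are reduced in \cite{BL,LX}.

Our main result, Theorem \ref{thm:main}, replaces compactness by a necessary and sufficient condition on the limiting PDMP. Under this condition, sensitivities of every order converge at the optimal rate. Fast reactions may act on any number of timescales within blocks of bounded size, or on one timescale with infinitely many states. Theorem \ref{thm:jac} verifies the condition from the Jacobian of the limiting vector field. Theorem \ref{thm:finite} treats outputs of finite smoothness and contains the compact case of \cite{GK}. Finally, Theorem \ref{thm:fail} shows that the condition cannot be omitted: under the growth condition alone, the sensitivity of a bounded output can tend to infinity.

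The proof starts from derivative bounds that grow like a power of $N$. Comparison with the limit improves any such bound by a factor $N^{-\delta}$, so finitely many comparisons make it uniform. This is in the spirit of Strang's use of high-order consistency \cite{Strang}. The comparison is a form of the perturbed test function method \cite{EK}. For finite fast chains we use the matrix-forest theorem \cite{CA} and an eigenvalue bound of Dmitriev and Dynkin \cite{DD}.

Section \ref{sec:prelim} describes the model and its limit. Section \ref{sec:main} states the results, Section \ref{sec:ex} gives examples, and Section \ref{sec:concl} lists what remains open. The general proofs are in the Appendix.

\section*{Notation}

We write $\N_0$ and $\R_+$ for the nonnegative integers and reals. The parameter $\theta$ lies in a compact box $\Theta$ with nonempty interior, the horizon $T>0$ is fixed, and $N$ is large. The gradient $\nabla$ acts on the concentrations $x$. Constants $C,c>0$ and exponents $q$ may change from line to line. They never depend on $N$, $\theta$, the state or $t\in[0,T]$.

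\section{Preliminaries}\label{sec:prelim}

\subsection{Multiscale models}

We use the scaling of \cite{KK}. Species $1,\dots,S_c$ are \emph{continuous}, with abundance exponents $\alpha_i>0$. The others are \emph{discrete}, with $\alpha_i=0$. The scaled state is $z=(x,u)$, where
\[
x\in\X_N=\prod_{i\le S_c}N^{-\alpha_i}\N_0\subset\X=\R_+^{S_c},\qquad u\in E\subset\N_0^{S_d}.
\]
Reaction $k\in\{1,\dots,K\}$ has stoichiometric vector $\zeta_k$. It changes $x$ by $\xi^N_k=(N^{-\alpha_i}\zeta_{ik})_{i\le S_c}$ and $u$ by the discrete part $\zeta^{(d)}_k$. The scaled process $Z^N_\theta$ has generator
\[
\A^Ng(x,u)=\sum_kN^{\rho_k}\lambda^N_k(x,u,\theta)\big[g(x+\xi_k^N,u+\zeta^{(d)}_k)-g(x,u)\big],
\]
where the observation timescale is absorbed in $\rho_k\in\R$. Its semigroup is
\[
P^N_tg(z,\theta)=\E_zg(Z^N_\theta(t),\theta).
\]
The propensities $\lambda_k^N$ are smooth on $\X\times\Theta$ and converge to limits $\lambda_k$. They vanish if $u+\zeta_k^{(d)}\notin E$. On $\X_N$ they are nonnegative, and they vanish if $x+\xi^N_k\notin\X_N$.

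Throughout, concentrations move at bounded speed:
\begin{equation}\label{speed}
\rho_k\le\alpha_i\quad\text{whenever } i\le S_c\text{ and }\zeta_{ik}\ne0 .
\end{equation}
Thus $\zeta^{(c)}_k=\lim_NN^{\rho_k}\xi^N_k$ exists. Reaction $k$ is \emph{fast} if $\rho_k>0$ and $\zeta^{(d)}_k\neq0$. The setting of \cite{GK} is the one with no fast reactions.

\subsection{Weights}\label{sec:weights}

Fix a weight $W:\X\times E\to[1,\infty)$ that tends to infinity with $|z|$. We require that $\log W$ is Lipschitz, and that $W$ is smooth in $x$ with each derivative bounded by a multiple of a power of $W$. For a function $g(x,u,\theta)$ put
\[
\|g\|_{m,p}=\max_{|\beta|\le m}\sup W^{-p}|\partial^\beta g|,
\]
where $\partial^\beta$ is a derivative in $(x,\theta)$. A family of smooth functions is \emph{tempered} if for each $m$ it is bounded in $\|\cdot\|_{m,p}$ for some $p$.

For functions on $\X_N\times E\times\Theta$, let $D^\beta$ be $\partial^\beta$ with each $\partial_{x_i}$ replaced by the forward difference quotient of step $N^{-\alpha_i}$. This defines norms $\|\cdot\|^N_{m,p}$ and, with bounds uniform in $N$, \emph{lattice-tempered} families. Clearly $\|g\|^N_{m,p}\le C\|g\|_{m,p}$.

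A family of kernels $M(u,v)$ on $E$, depending smoothly on $(x,\theta)$, is \emph{tame} if for all $\beta,p$ there are $C,q$ with
\[
\sum_v|\partial^\beta M(u,v)|\,W(x,v)^p\le CW(x,u)^q .
\]
Tame kernels map tempered families to tempered families.

Two weights are especially useful. Let $w\ge0$ be a vector that is positive on all unbounded species and zero on the discrete species changed by fast reactions. Call a reaction \emph{productive} if it increases $\langle w,z\rangle$.
\begin{itemize}
\item If productive reactions have $\lambda^N_k\le C(1+\langle w,z\rangle)$, take $W=1+\langle w,z\rangle$.
\item If their propensities are bounded, one may also take $W=e^{\langle w,z\rangle}$.
\end{itemize}
The increment of $\langle w,z\rangle$ under reaction $k$ is $O(1\wedge N^{-\rho_k})$. So in both cases
\begin{equation}\label{lyap}
\A^NW^p\le c_pW^p\qquad(p\ge1).
\end{equation}

\subsection{The limiting PDMP}\label{sec:limit}

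Call $(u,k)$ an \emph{edge} from $u$ to $u+\zeta_k^{(d)}$ if $k$ is fast and $\lambda^N_k(\cdot,u,\cdot)\not\equiv0$ for some $N$. The connected components of this graph are the \emph{blocks}. We consider two cases. Each provides disjoint \emph{classes} $a\subset E$, equilibria $\pi(a,\cdot)$, absorption probabilities $h(u,a)$ and a kernel $G$. The last three depend on $(x,\theta)$.

\medskip\noindent{\bf (F1) Bounded blocks, any number of timescales.} \emph{The blocks have bounded size, and for some $c,p$ we have $\lambda_k^N\ge cW^{-p}$ on $\X\times\Theta$ along every edge.}

No ergodicity is assumed, and (F1) holds trivially if no reaction is fast. A \emph{forest} $F$ in a block is a set of edges with no cycle and at most one edge leaving each state. Following $F$ from $u$ ends at a state $F(u)$. Let $\rho(F)$ be the sum of the $\rho_k$, and $\lambda(F)$ the product of the $\lambda_k$, over the edges of $F$. Let $\rho^*$ be the maximum of $\rho(F)$ in the block. Define block-diagonal kernels $R(\omega)$, $\Pi$ and $G$ by
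\begin{equation}\label{forest}
\omega R(\omega)(u,v)=\frac{\sum_{\rho(F)=\rho^*,\,F(u)=v}\omega^{-|F|}\lambda(F)}{\sum_{\rho(F)=\rho^*}\omega^{-|F|}\lambda(F)}
=\Pi(u,v)+\frac{G(u,v)}{\omega}+O(\omega^{-2}),
\end{equation}
the expansion being at $\omega=\infty$. The classes are the recurrent classes of the stochastic matrix $\Pi$. Set $\pi(a,\cdot)=\Pi(u,\cdot)$ for $u\in a$, and $h(u,a)=\sum_{v\in a}\Pi(u,v)$ for all $u$.

\medskip\noindent{\bf (F2) One fast timescale, any number of states.} \emph{All fast reactions have the same exponent $\rho$, and for them the family $N^\rho(\lambda^N_k-\lambda_k)$ is tempered. The classes are the level sets in $E$ of a linear map conserved by the fast reactions. For frozen $(x,\theta)$, let $Q$ generate the chain on $E$ in which the fast reactions have rates $\lambda_k$. This chain is nonexplosive and has a stationary law $\pi(a,\cdot)$ on each class. For all $j,p$ there are $C,q$ such that, for $u\in a$ and $t\geq 0$,}
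\[
\sum_v\Big(\pi(a,v)+(1+t)^j\,|e^{tQ}(u,v)-\pi(a,v)|\Big)W(x,v)^p\le CW(x,u)^q .
\]

Here propensities may vanish. Set $h(u,a)=1_{\{u\in a\}}$, $\Pi=h\pi$ and $G=0$.

\medskip
In both cases the PDMP $Z_\theta$ has states $(x,a)$ and generator
\[
\hat\A\psi(x,a)=\langle b(x,a),\nabla\psi(x,a)\rangle+\sum_{a'\ne a}\Lambda(x,a,a')\,[\psi(x,a')-\psi(x,a)],
\]
where, with $\theta$ suppressed,
\begin{align*}
b(x,a)&=\sum_u\pi(a,u)\sum_k\lambda_k(x,u)\,\zeta_k^{(c)},\\
\Lambda(x,a,a')&=(\pi Gh)(a,a')+\sum_u\pi(a,u)\sum_{k:\rho_k=0}\lambda_k(x,u)\,h(u+\zeta_k^{(d)},a').
\end{align*}
Proposition \ref{prop:fast} shows that these definitions make sense. Without fast reactions they give the PDMP of \cite{GK}. We put $W(x,a)=\min_{u\in a}W(x,u)$ and
\[
\hat P_tf(x,u,\theta)=\sum_ah(u,a)\,\E_{x,a}\big[(\pi f)(Z_\theta(t),\theta)\big].
\]

The exponent $\delta$ is the smallest positive number among
\begin{equation}\label{delta}
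\alpha_i,\qquad \alpha_i-\rho_k\ \ (\zeta_{ik}\ne0),\qquad
\begin{cases}\rho^*-\rho(F)&\text{in case (F1)},\\ \rho&\text{in case (F2)}.\end{cases}
\end{equation}
Here $i$ runs over all species and $F$ over the forests of all blocks. Only finitely many values occur. If none is positive, take $\delta=1$.

\section{Main Results}\label{sec:main}

Fix initial states $z_0=(x_0,u_0)$ and $z_0^N=(x^N_0,u_0)$, with $x_0^N\in\X_N$ and $|x_0^N-x_0|\le CN^{-\delta}$. For an output $f$ and a multi-index $\gamma$, the sensitivities to be compared are
\[
S^N_\gamma(f,T)=\partial_\theta^\gamma P_T^Nf(z_0^N,\theta),\qquad \hat S_\gamma(f,T)=\partial_\theta^\gamma\hat P_Tf(z_0,\theta).
\]

\begin{assumption}\label{ass}
\begin{itemize}
\item[(A)] The functions $\lambda_k$ and $N^\delta(\lambda_k^N-\lambda_k)$ form a tempered family.
\item[(B)] Either (F1) or (F2) holds.
\item[(C)] The processes $Z_\theta^N$ and $Z_\theta$ do not explode. For each $p$ there are $C,q$ with $P^N_tW^p\le CW^q$.
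\end{itemize}
\end{assumption}

Part (A) holds for mass-action kinetics with either weight of Section \ref{sec:weights}. Those weights also give (C), since \eqref{lyap} passes to $\hat\A$. It holds for the drift part of $\hat\A$ alone as well, so the flows of $b$ then exist for all positive times.

\begin{theorem}[Exact Criterion and Rate]\label{thm:main}
Under Assumption \ref{ass} the following are equivalent.
\begin{itemize}
\item[(i)] For every tempered family $\mathcal F$, the family $\{\hat P_tf: f\in\mathcal F,\ t\le T\}$ is well defined and tempered.
\item[(ii)] For every tempered family $\mathcal F$, the family $\{P^N_tf: f\in\mathcal F,\ t\le T,\ N\}$ is lattice-tempered.
\end{itemize}
If they hold, the family $\{tN^\delta(P_t^Nf-\hat P_tf)\}$ is also lattice-tempered. In particular, for every tempered $f$ and every $\gamma$,
\begin{equation}\label{rate}
\sup_{\theta\in\Theta}\big|S^N_\gamma(f,T)-\hat S_\gamma(f,T)\big|\le CN^{-\delta}.
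\end{equation}
\end{theorem}

Conditions (i) and (ii) concern sensitivities to both the parameters and the initial concentrations, from all initial states. Theorem \ref{thm:fail}(b) shows that regularity of the limit from a single initial state would not be enough. Section \ref{sec:sharp} shows that each term in \eqref{delta} is needed.

\begin{theorem}[Jacobian Condition]\label{thm:jac}
Let Assumption \ref{ass} hold. Suppose that the flows of $b$ exist on $[0,T]$, that for each $p$ there are $C,q$ with $\E_{x,a}W(Z_\theta(t))^p\le CW(x,a)^q$, and that
\begin{equation}\label{jac}
\langle v,\nabla b(x,a)\,v\rangle\le C\big(1+\log W(x,a)\big)|v|^2\qquad(v\in\R^{S_c}).
\end{equation}
Then (i) holds, and hence so does \eqref{rate}.
\end{theorem}

\begin{corollary}\label{cor:closed}
Consider a mass-action network whose rate constants are smooth and positive on $\Theta$, with any exponents satisfying \eqref{speed}. Suppose that $Z^N_\theta$, started at $z_0^N$, never leaves a fixed compact set. Suppose also that $x_{0,i}>0$ for each continuous reactant $i$ of a fast reaction. Then \eqref{rate} holds for every smooth $f$, with the PDMP and the exponent defined as in case (F1).
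\end{corollary}

In the setting of \cite{GK} the output need not be smooth.

\begin{theorem}[Outputs of Finite Smoothness]\label{thm:finite}
Suppose that no reaction is fast, that Assumption \ref{ass} and \eqref{lyap} hold, and that
\[
|\nabla\lambda_k^N|\le C(1+\log W)\qquad\text{whenever }\rho_k>0.
\]
Let $|\gamma|\le m$. If $f$ is $C^m$ and $\|f\|_{m,p}<\infty$, then $S^N_\gamma(f,T)\to\hat S_\gamma(f,T)$ uniformly on $\Theta$. If $f$ is $C^{m+2}$, the error is at most $CN^{-\delta}\|f\|_{m+2,p}$.
\end{theorem}

For example, take a mass-action network without fast reactions that is at most bimolecular and whose only productive reactions are constant inflows. The theorem applies with $W=e^{\langle w,z\rangle}$, even to exponentially growing outputs.

\begin{remark}\label{rem:compact}
Suppose that no reaction is fast and that $Z_\theta^N$ never leaves a fixed compact set. Then Theorem \ref{thm:finite} applies after a cutoff, and its error constant is at most $Ce^{CT}$ with $C$ independent of $T$. For convergence without a rate it suffices that $f\in C^m$ and $\lambda^N_k\to\lambda_k$ locally in $C^m(\X\times\Theta)$, where $m\ge1$. The case $m=1$ is the theorem of \cite{GK} for confined dynamics.
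\end{remark}

The results above are proved in the Appendix. The last one is proved in Section \ref{sec:fail}.

\begin{theorem}[Failure of Convergence]\label{thm:fail}
There are two mass-action networks with the following features. No reaction is fast, $Z^N_\theta\Rightarrow Z_\theta$, and the only reaction that increases the number of molecules is $U\to2U$. The output is a concentration with values in $[0,1]$, and $T=2$. At $\theta=1$:
\begin{itemize}
\item[(a)] In the first network, $S_1^N(f,T)\to\infty$.
\item[(b)] In the second, $\limsup_NS^N_1(f,T)=\infty$, although $Z_\theta\equiv z_0$ for every $\theta$ and so $\hat S_1(f,T)=0$.
\end{itemize}
\end{theorem}

Assumption 3.1(C) of \cite{GK} literally asks only that the probability of being outside a compact set tends to zero. The second network meets this requirement. That assumption must therefore be read as actual confinement, which is how its authors describe it informally.

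\section{Examples}\label{sec:ex}

All parameters in this section range over compact subsets of $(0,\infty)$.

\subsection{Gene expression}

In the first example of \cite{GK}, a gene switches on and off at rate $N^{2/3}$. When on, it makes mRNA at rate $20/(1+\theta_1x)$, where $Nx$ is the protein count. Each of the $u_1$ mRNA molecules makes protein at rate $N\theta_2$ and decays at rate $\theta_3$. Each protein decays at rate $\theta_4$. The state space is unbounded and two reactions are fast.

Take $W=1+x+u_1$. Case (F1) applies with blocks of two states, and $b=\theta_2u_1-\theta_4x$ satisfies \eqref{jac}. Hence all sensitivities of all moments converge at rate $N^{-2/3}$.

Suppose instead that the gene is always on, and that mRNA production and decay are accelerated by $N^\rho$. The frozen chain is an $M/M/\infty$ queue. It can be coupled with its Poisson equilibrium outside an event of probability $O((1+u_1)e^{-t})$, which gives (F2) by the Cauchy--Schwarz inequality. Comparison with a queue of constant input gives the moment bounds. So \eqref{rate} holds with $\delta=\min(\rho,1)$.

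\subsection{Michaelis--Menten kinetics}

In the second example of \cite{GK}, each of $M$ enzyme molecules binds substrate at rate $N\theta_1x_1$, releases it at rate $N\theta_2$ and converts it at rate $N\theta_3$. The frozen chain consists of $M$ independent two-state units, each relaxing at rate at least $\theta_2+\theta_3$. So (F2) holds with $W=1+x_1+x_2$. The limiting conversion rate $M\theta_1\theta_3x_1/(\theta_2+\theta_3+\theta_1x_1)$ has a bounded derivative. Hence \eqref{rate} holds with $\delta=1$.

\subsection{Optimality of the rate}\label{sec:sharp}

Let a species with exponent $\alpha$ start from zero and be produced at rate $\theta N^\rho$, where $0<\rho\le\alpha$. For $f(x)=e^{-x}$ we get
\[
S_1^N(f,T)=-Tc_Ne^{-\theta Tc_N},\qquad c_N=N^\rho\big(1-e^{-N^{-\alpha}}\big).
\]
The error has exact order $N^{-(\alpha-\rho)}$ if $\rho<\alpha$. It has exact order $N^{-\alpha}$ if $\rho=\alpha$ and $\theta T\ne1$.

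Next let a gene switch on at rate $\theta N^{\rho_1}$ and off at rate $N^{\rho_2}$, where $0\le\rho_1<\rho_2$. The probability of being on has sensitivity asymptotic to $N^{-(\rho_2-\rho_1)}$, while the limiting sensitivity is zero. This attains the last term of \eqref{delta} in case (F1), and also in case (F2) when $\rho_1=0$.

The two extra derivatives in Theorem \ref{thm:finite} are needed too. In the first network take $\rho=\alpha=1$ and $f'(x)=|x-\theta_0T|^s$, with $0<s<2$. At $\theta_0$ we have $\hat S_1=0$, whereas
\[
S^N_1=T\,\E\int_0^1f'\big(Z^N(T)+r/N\big)\,dr
\]
has exact order $N^{-s/2}$ by the central limit theorem.

\subsection{A switch with a growing catalyst}\label{sec:fail}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $N$ be even. Species $A$ and $B$ have counts $Nx_1$ and $Nx_2$, with $x_1=x_2=1/2$ initially. The catalyst $U$ is discrete, and the output is $f=x_1$. The reactions and their rates are
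\[
\begin{array}{ll}
U+2A+B\to U+3A,\qquad&4\theta Nu\,x_1(x_1-1/N)\,x_2,\\
U+A+2B\to U+3B,&4Nu\,x_1x_2(x_2-1/N),\\
U\to2U,&u.
\end{array}
\]
Convergence to the PDMP follows from \cite[Theorem 4.1]{KK}.

First freeze $u=1$, and let $s_N(\tau)$ be the sensitivity of $\E x_1(\tau)$ at $\theta=1$. Since $x_1+x_2=1$, the process $x_1$ is a birth--death chain, so its semigroup preserves increasing functions. Formula \eqref{dtheta} below then gives $0\le s_N(\tau)\le CN\tau$. The limit solves $\dot x=4x(1-x)(\theta x-1+x)$. Linearizing at $x=1/2$, $\theta=1$ gives the sensitivity $s(\tau)=(e^{2\tau}-1)/4$. By Remark \ref{rem:compact},
\begin{equation}\label{sN}
|s_N(\tau)-s(\tau)|\le Ce^{C\tau}/N\qquad(\tau\ge0).
\end{equation}

(a) Start with $u=1$. The catalyst is an autonomous Yule process, and it acts on $x_1$ through the time change $\tau_t=\int_0^tU(r)\,dr$. As $\E\tau_2<\infty$, we have $S_1^N=\E s_N(\tau_2)$. A Yule path with exactly $j$ jumps in $[0,t]$ has density $j!\,e^{-\tau_t}$ on the simplex of jump times. Therefore
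\[
\E e^{\tau_t}=\sum_{j\ge0}t^j=\infty\qquad(t\ge1).
\]
Fatou's lemma gives $\liminf_N S^N_1\ge\E s(\tau_2)=\infty$.

(b) Start with $u=0$ and one molecule of a new discrete species $V$. Add the reaction $V\to U$ at rate $N^{-\epsilon}$. With probability tending to one no reaction occurs, so the limit is constant. Let $\mu(d\tau)=\int_0^2\P(\tau_t\in d\tau)\,dt$. Conditioning on the time of the new reaction gives
\[
S_1^N\ge e^{-2}N^{-\epsilon}\int s_N\,d\mu .
\]
By \eqref{sN} there is $c_0>0$ such that $s_N(\tau)\ge\frac14e^{2\tau}-1$ for $\tau\le c_0\log N$ and large $N$. With $J(L)=\int_{[0,L]}e^{2\tau}\mu(d\tau)$, it follows that
\[
S^N_1\ge e^{-2}N^{-\epsilon}\big(\tfrac14J(c_0\log N)-2\big).
\]
The function $e^{-L/2}J(L)$ is unbounded. Otherwise $\int e^\tau d\mu\le\sum_{L\ge1}e^{1-L}J(L)$ would be finite, contrary to the computation in (a). Since $J$ is increasing, the choice $\epsilon=c_0/2$ proves (b).
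\end{proof}

\section{Conclusion}\label{sec:concl}

Under Assumption \ref{ass}, regularity of the limiting PDMP is all that is needed for sensitivities to converge, and the rate can be read off from the scaling exponents. Moment bounds do not imply this regularity, because rare paths may amplify perturbations exponentially.

Several cases are not covered. These are concentrations that violate \eqref{speed}, several fast timescales acting on unbounded blocks, and outputs of minimal smoothness in the presence of fast reactions. Bounds uniform in $T$ would need a stability hypothesis, since the sensitivity $s(\tau)$ in Section \ref{sec:fail} already grows exponentially.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

We first prove crude derivative bounds, then analyze the fast reactions, and then prove the results of Section \ref{sec:main}.

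To let $\A^N$ act on smooth functions, we extend them across the boundary of $\X$ by Seeley's operator \cite{Seeley}, one coordinate at a time. This operator is linear, is bounded in every $C^m$, and uses only values within a bounded distance of the boundary. The extension does not affect $\A^Ng$ on the lattice. Our arguments remain valid if some factors $\R_+$ of $\X$ are replaced by $\R$.

\begin{lemma}\label{lem:crude}
Let Assumption \ref{ass} hold. If a lattice function $v_t$ is $C^1$ in $t$ and $|v_t|+|\partial_tv_t|$ is bounded by a multiple of a power of $W$, then
\begin{equation}\label{duh}
v_t=P^N_tv_0+\int_0^tP^N_{t-s}(\partial_s-\A^N)v_s\,ds.
\end{equation}
Moreover, $P_t^Ng$ is smooth in $\theta$ for tempered $g$. For each $m$ there is $\sigma\geq0$ such that, for each $p$ and suitable $C,q$,
\begin{equation}\label{crude}
\|P^N_tg\|^N_{m,q}\le CN^\sigma\|g\|^N_{m,p}.
\end{equation}
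\end{lemma}

\begin{proof}
By (A) and (C), the compensated jumps of $s\mapsto v_{t-s}(Z^N_\theta(s))$ have integrable variation. They therefore form a martingale, which gives \eqref{duh}.

Apply \eqref{duh} at a parameter $\theta'$ to $v_t=P_t^Ng(\cdot,\theta)$, which solves the backward equation at $\theta$. This shows first that $P^N_tg$ is Lipschitz in $\theta$, and then, by dominated convergence, that
\begin{equation}\label{dtheta}
\partial_\theta P_t^Ng=P_t^N\partial_\theta g+\int_0^tP^N_{t-s}(\partial_\theta\A^N)P^N_sg\,ds .
\end{equation}
Now iterate. Each factor $\partial_\theta^\gamma\A^N$ costs $CN^{\max_k\rho_k}$ and a power of $W$. Each difference quotient in $x_i$ costs $CN^{\alpha_i}$.
\end{proof}

For the next lemma, take a directed multigraph on $n\ge2$ states and constants $c_e>0$ on its edges. Let $Q(\ell)$ be the generator with rate $c_e\ell_e$ on edge $e$, and write $\ell(F)=\prod_{e\in F}c_e\ell_e$. We use two classical facts. The matrix-forest theorem \cite{CA} states that
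\begin{equation}\label{mft}
\begin{aligned}
\Delta(\omega,\ell):=\det(\omega-Q(\ell))&=\sum_F\omega^{n-|F|}\ell(F),\\
\omega(\omega-Q(\ell))^{-1}(u,v)&=\frac1{\Delta(\omega,\ell)}\sum_{F(u)=v}\omega^{n-|F|}\ell(F).
\end{aligned}
\end{equation}
The theorem of Dmitriev and Dynkin \cite{DD} states that every eigenvalue $\mu$ of an $n$-state generator satisfies $\operatorname{Re}\mu\le-|\mu|\sin(\pi/n)$.

\begin{lemma}\label{lem:chain}
Let $\nu_1\ge\dots\ge\nu_n$ be the moduli of the eigenvalues of $Q({\bf 1})$, and put $\kappa(t)=\sum_j\nu_j(1+\nu_jt)^{-2}$. If all $\ell_e\in[1/H,H]$, then
\[
\big|\partial_\ell^\beta\big(Q(\ell)e^{tQ(\ell)}\big)\big|\le CH^C\kappa(t)\qquad(t\ge0),
\]
where $C$ depends only on $\beta$ and the graph.
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $Q(\ell)$, ordered by decreasing modulus. Put $\epsilon=\frac12\sin(\pi/n)$, and let $\mathcal D$ be the union of the discs $|\omega-\mu_j|<\epsilon|\mu_j|$. For $\omega\notin\mathcal D$ we have $|\omega|+|\mu_j|\le(1+2/\epsilon)|\omega-\mu_j|$. Hence
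\[
|\Delta(\omega,\ell)|\ge c\,\Delta(|\omega|,\ell).
\]
If $\ell'$ is complex with $|\ell'_e-\ell_e|\le\epsilon'\ell_e$, then \eqref{mft} gives
\[
|\Delta(\omega,\ell')-\Delta(\omega,\ell)|\le\big((1+\epsilon')^n-1\big)\Delta(|\omega|,\ell).
\]
So for small $\epsilon'=\epsilon'(n)$, the second formula in \eqref{mft} shows that $|\omega(\omega-Q(\ell'))^{-1}|\le C$ outside $\mathcal D\cup\{0\}$. The singularity at $0$ is removable, and therefore
\[
Q(\ell')e^{tQ(\ell')}=\frac1{2\pi i}\oint_{\partial\mathcal D}e^{t\omega}\,\omega(\omega-Q(\ell'))^{-1}d\omega .
\]
On the $j$-th circle $\operatorname{Re}\omega\le-\epsilon|\mu_j|$. The integral is thus at most $C\sum_j|\mu_j|e^{-\epsilon|\mu_j|t}$. By Cauchy's estimates, the derivative $\partial_\ell^\beta$ obeys the same bound multiplied by $CH^{|\beta|}$.

It remains to compare $|\mu_j|$ with $\nu_j$. Pair conjugate factors in $\prod_j(\omega-\mu_j)$ and use the eigenvalue bound. This shows that the coefficient of $\omega^{n-j}$ in $\Delta(\omega,\ell)$ is within constant factors of $|\mu_1\cdots\mu_j|$. By \eqref{mft}, this coefficient changes by a factor of at most $H^n$ when $\ell$ is replaced by ${\bf 1}$. Hence $cH^{-2n}\nu_j\le|\mu_j|\le CH^{2n}\nu_j$, which completes the proof.
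\end{proof}

Let $Q^N$ generate the fast jumps of $u$ with $x$ frozen. In case (F1) its rates are $N^{\rho_k}\lambda^N_k$, and in case (F2) we take $Q^N=N^\rho Q$. Put
\[
B^N=\A^N-Q^N,\qquad R^N=(I-Q^N)^{-1}=\int_0^\infty e^{-t}e^{tQ^N}dt .
\]
Let $R=R(1)$ in case (F1) and $R=\Pi$ in case (F2). Finally, set
\[
Bg(x,u)=\sum_{\rho_k>0}\lambda_k\big\langle\zeta_k^{(c)},\nabla g(x,u+\zeta_k^{(d)})\big\rangle+\sum_{\rho_k=0}\lambda_k\big[g(x,u+\zeta^{(d)}_k)-g(x,u)\big].
\]

\begin{proposition}\label{prop:fast}
Let (A) and (B) of Assumption \ref{ass} hold.
\begin{itemize}
\item[(a)] The classes do not depend on $(x,\theta)$, and $\Lambda\ge0$. We have $\Pi=h\pi$, $\pi h=I$, $\hat\A=\pi(G+B)h$ and
\begin{equation}\label{alg}
R=\Pi R=R\Pi,\qquad G=\Pi G=G\Pi,\qquad R(I-G)=(I-G)R=\Pi .
\end{equation}
\item[(b)] There are functions $\kappa_N\ge1$ with $\int_0^T\kappa_N\le C$ and $t\kappa_N(t)\le C$ such that the kernels
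\[
\Pi,\quad G,\quad R,\quad N^\delta(R^N-R),\quad e^{tQ^N},\quad \kappa_N(t)^{-1}Q^Ne^{tQ^N}
\]
form a tame family.
\item[(c)] The operators $B$, $B^N$ and $N^\delta(B^N-B)\Pi$ map tempered families to tempered families, uniformly in $N$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Case (F1), part (b).} The blocks have finitely many types as graphs labelled by reactions, and $W$ varies by a bounded factor on each. Apply \eqref{mft} with $c_e=N^{\rho_k}$ and $\ell_e=\lambda_k^N$, and divide numerator and denominator by $N^{\rho^*}$. The forests with $\rho(F)<\rho^*$ then carry a factor of at most $N^{-\delta}$. So $(\omega-Q^N)^{-1}\to R(\omega)$ for $\omega>0$.

The entries of $R^N,R,\Pi,G$ are rational functions of the propensities, with denominators bounded below by $cW^{-q}$. Together with (A), this shows that the first four kernels are tame. Lemma \ref{lem:chain} and the chain rule handle the last, with $\kappa_N$ equal to $1$ plus the sum of the functions $\kappa$ over the block types. The fifth follows from $e^{tQ^N}=I+\int_0^tQ^Ne^{sQ^N}ds$.

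\emph{Case (F1), part (a).} The matrices $\omega R(\omega)$ are stochastic and commute, and
\[
R(\omega)-R(\omega')=(\omega'-\omega)R(\omega')R(\omega).
\]
Expanding at $\omega'=\infty$ gives $R(\omega)=\Pi R(\omega)$ and $(\omega\Pi-G)R(\omega)=\Pi$. Expanding the first identity at $\omega=\infty$ gives $\Pi^2=\Pi$ and $\Pi G=G$. This proves \eqref{alg}.

As $\Pi=\lim_j\Pi^j$, the classification of finite Markov chains shows that $\pi$ is well defined, $\Pi=h\pi$ and $\pi h=I$. By \eqref{forest}, each entry of $\Pi$ is either identically zero or everywhere positive, so the classes are fixed. The rows of $\pi Gh$ sum to zero, and for $a'\neq a$
\[
(\pi Gh)(a,a')=\lim_{\omega\to\infty}\omega^2(\pi R(\omega)h)(a,a')\ge0 .
\]

Now let an edge lead from $u\in a$ to $v$. Before hitting $v$, the frozen chain spends expected time at most $1/Q^N(u,v)$ at $u$. Hence
\[
(\omega-Q^N)^{-1}(u,u)\le 1/Q^N(u,v)+(\omega-Q^N)^{-1}(v,u).
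\]
Let $N\to\infty$, multiply by $\omega$ and let $\omega\to\infty$. We get $\pi(a,u)\le h(v,a)\pi(a,u)$, so $h(v,a)=1$ for all $(x,\theta)$. Thus $\nabla(h\psi)(x,v)=\nabla\psi(x,a)$, and the formula $\hat\A=\pi(G+B)h$ follows.

\emph{Case (F2).} Part (a) is immediate. Put $M_t=e^{tQ}-\Pi$, and let a prime denote evaluation at a second point $(x',\theta')$. Both $Q$ and $Q'$ annihilate functions that are constant on classes. So the argument for \eqref{duh} gives
\[
e^{tQ'}-e^{tQ}=\int_0^te^{(t-s)Q'}(Q'-Q)M_s\,ds .
\]
This identity and its limit as $t\to\infty$ give continuity and then differentiability in $(x,\theta)$, with
\[
\partial\Pi=\Pi(\partial Q)\int_0^\infty M_s\,ds,\qquad
\partial M_t=\int_0^tM_{t-s}(\partial Q)M_s\,ds-\Pi(\partial Q)\int_t^\infty M_s\,ds .
\]
By induction on the order of differentiation, $\Pi$ and $\{(1+t)^jM_t\}_{t\ge0}$ are tame for every $j$. Also
\[
R^N-R=\int_0^\infty e^{-t}M_{N^\rho t}\,dt,\qquad Q^Ne^{tQ^N}=N^\rho QM_{N^\rho t}.
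\]
So (b) holds with $\kappa_N(t)=1+N^\rho(1+N^\rho t)^{-2}$.

\emph{Part (c).} In case (F1),
\begin{align}\label{BN}
B^Ng={}&\sum_{\rho_k>0}N^{\rho_k}\lambda_k^N\big[g(x+\xi^N_k,u+\zeta_k^{(d)})-g(x,u+\zeta_k^{(d)})\big]\notag\\
&+\sum_{\rho_k\le0}N^{\rho_k}\lambda_k^N\big[g(x+\xi^N_k,u+\zeta_k^{(d)})-g(x,u)\big].
\end{align}
By \eqref{delta}, both $\xi_k^N$ and $N^{\rho_k}\xi_k^N-\zeta_k^{(c)}$ are $O(N^{-\delta})$. So is $N^{\rho_k}$ when $\rho_k<0$ and $\zeta_k^{(d)}\ne0$. Taylor's formula and (A) give
\begin{equation}\label{taylor}
\|(B^N-B)g\|_{m,q}\le CN^{-\delta}\|g\|_{m+2,p},
\end{equation}
which proves (c). In case (F2), $B^N$ also contains the terms
\begin{equation}\label{extra}
N^\rho(\lambda_k^N-\lambda_k)\big[g(x,u+\zeta_k^{(d)})-g(x,u)\big],\qquad k\text{ fast}.
\end{equation}
These form a tame kernel that annihilates the range of $\Pi$, so (c) holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
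We first show that (i) implies (ii) and the error bound. Let $f$ range over a tempered family, and write $\Psi_t=\hat P_tf=h\psi_t$.

\emph{Step 1: the limiting equation.} Applied to $W^p$, condition (i) bounds all moments of $W(Z_\theta(t))$. So Dynkin's formula holds for the PDMP and every tempered function, as in Lemma \ref{lem:crude}. Applying it repeatedly shows that $\psi_t$ is smooth in $t$ with tempered time derivatives. With the Markov property it also gives $\partial_t\psi_t=\hat\A\psi_t$. By Proposition \ref{prop:fast}(a),
\begin{equation}\label{limit}
\Psi_t=\Pi\Psi_t,\qquad\partial_t\Psi_t=G\Psi_t+\Pi B\Psi_t,\qquad\Psi_0=\Pi f .
\end{equation}

\emph{Step 2: an approximate solution.} Define
\begin{align*}
\phi_t&=\Psi_t-\partial_t\Psi_t+B\Psi_t=(I-G)\Psi_t+(I-\Pi)B\Psi_t,\\
e_t&=(R^N-R)\phi_t,\\
\eta_t&=e^{tQ^N}(I-\Pi)f=(I-Q^N)e^{tQ^N}(R^N-R)(I-\Pi)f .
\end{align*}
The last equality uses $R(I-\Pi)=0$. By \eqref{alg} we have $R\phi_t=\Psi_t$. Hence $\Psi_t+e_t=R^N\phi_t$, and so
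\[
Q^N(\Psi_t+e_t)=\Psi_t+e_t-\phi_t .
\]
It follows that $v_t=\Psi_t+e_t+\eta_t$ satisfies $v_0=f+e_0$ and
\[
(\partial_t-\A^N)v_t=r_t:=\partial_te_t-e_t-B^Ne_t+(B-B^N)\Psi_t-B^N\eta_t .
\]
Now \eqref{duh} yields, on the lattice,
\begin{equation}\label{key}
P^N_tf-\Psi_t=e_t+\eta_t-P_t^Ne_0-\int_0^tP^N_{t-s}r_s\,ds .
\end{equation}
By Proposition \ref{prop:fast}, as $f$, $t$ and $N$ vary, the functions
\begin{equation}\label{fam}
\Psi_t,\qquad\eta_t,\qquad N^\delta e_t,\qquad N^\delta\eta_t/\kappa_N(t),\qquad N^\delta r_t/\kappa_N(t)
\end{equation}
form a tempered family.

\emph{Step 3: removing the powers of $N$.} Fix $m$. Call $\sigma\ge0$ \emph{admissible} if for every tempered family $\mathcal G$ there are $C,q$ with
\[
\|P_t^Ng\|^N_{m,q}\le CN^\sigma\qquad\text{for all }g\in\mathcal G,\ t\le T\text{ and }N.
\]
Some $\sigma$ is admissible by \eqref{crude}. Given an admissible $\sigma$, apply its definition to the family \eqref{fam} and insert the result in \eqref{key}. Since $\int_0^T\kappa_N\le C$, we obtain
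\[
\|P^N_tf\|^N_{m,q}\le C+CN^{\sigma-\delta}.
\]
The original tempered family was arbitrary, so $\max(\sigma-\delta,0)$ is admissible. After finitely many steps $0$ is admissible, and this is (ii).

One more use of \eqref{key} now gives
\[
\|P^N_tf-\Psi_t\|_{m,q}^N\le CN^{-\delta}\kappa_N(t)\le CN^{-\delta}/t.
\]
Finally, $\partial^\gamma_\theta\Psi_T$ is locally Lipschitz in $x$, which accounts for the difference between $z_0^N$ and $z_0$. This proves \eqref{rate}.

We now show that (ii) implies (i). Put $g^N_t=P^N_tf$.

\emph{Step 4: compactness.} By \eqref{speed}, each term $N^{\rho_k}[\,\cdots]$ in the first sum of \eqref{BN} is a bounded combination of first difference quotients. So (ii) gives $|B^Ng^N_t|\le CW^q$. We have
\begin{align*}
g_t^N&=e^{tQ^N}f+\int_0^te^{(t-s)Q^N}B^Ng^N_s\,ds,\\
(I-\Pi)e^{tQ^N}&=(I-\Pi)(R^N-R)(I-Q^N)e^{tQ^N}.
\end{align*}
Therefore
\begin{equation}\label{proj}
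|(I-\Pi)g_t^N|\le CN^{-\delta}\kappa_N(t)W^q .
\end{equation}
Applying $R^N$ to the backward equation gives
\begin{equation}\label{res}
R^Ng^N_t=R^Nf+\int_0^t\big[(R^N-I)g^N_s+R^NB^Ng_s^N\big]ds .
\end{equation}
The integrand is bounded by $CW^q$, and $(I-G)R^N=\Pi+O(N^{-\delta})$. Hence
\[
|\Pi g^N_t-\Pi g^N_s|\le C(|t-s|+N^{-\delta})W^q.
\]

These bounds and (ii) allow us to use the Arzel\`a--Ascoli theorem. Along a subsequence, $D^\beta g_t^N\to\partial^\beta\Psi_t$ locally uniformly, for every $\beta$ and every $t\in(0,T]$. The limit $\Psi_t$ inherits the bounds in (ii), is locally Lipschitz in $t$, and satisfies $\Psi_t=\Pi\Psi_t$ and $\Psi_{0+}=\Pi f$. Its derivatives in $(x,\theta)$ are continuous in $t$, because the derivatives of the next order are locally bounded.

The terms \eqref{extra} vanish in the limit by \eqref{proj}, so $B^Ng_t^N\to B\Psi_t$. Pass to the limit in \eqref{res} by dominated convergence and multiply by $I-G$. The result is \eqref{limit}. So $\psi_t=\pi\Psi_t$ is a classical solution of $\partial_t\psi_t=\hat\A\psi_t$ with $\psi_0=\pi f$.

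\emph{Step 5: identification.} Repeat Step 4 for $f^2$ along a further subsequence. This gives a solution $\psi'_t$, and $\psi'_t\ge\psi_t^2$ because $P_t^N(f^2)\ge(P^N_tf)^2$. Since $Z_\theta$ does not explode, $\psi_{t-s}(Z_\theta(s))$ and $\psi'_{t-s}(Z_\theta(s))$ are local martingales in $s\in[0,t]$. Along a common localizing sequence, the second bounds the first in $L^2$. So the first is a martingale, which means that $\Psi_t=\hat P_tf$. This proves (i).
\end{proof}

In the next two proofs we order the derivatives $\nabla^l\partial_\theta^\gamma$, and their lattice versions, first by $l+|\gamma|$ and then by $|\gamma|$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:jac}]
Let $\psi^{(j)}_t$ be the expectation of $(\pi f)(Z_\theta(t))$ on the event that at most $j$ jumps occur by time $t$. Put $\psi^{(-1)}=0$. Each class has finitely many jump targets. Conditioning on the first jump shows, by induction on $j$, that $\psi^{(j)}$ is smooth and
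\[
\partial_t\psi^{(j)}(a)=\langle b,\nabla\psi^{(j)}(a)\rangle+\sum_{a'\ne a}\Lambda(a,a')\big[\psi^{(j-1)}(a')-\psi^{(j)}(a)\big].
\]

The tensor $v^{(j)}=\nabla^l\partial_\theta^\gamma\psi^{(j)}$ solves the same equation with the extra terms $\mathcal Jv^{(j)}+F^{(j)}$. Here $\mathcal J$ is the sum of the actions of the transposed Jacobian on the $l$ indices. By \eqref{jac},
\[
\langle v,\mathcal Jv\rangle\le Cl(1+\log W)|v|^2.
\]
The term $F^{(j)}$ involves only earlier derivatives, with coefficients controlled by Proposition \ref{prop:fast}. By induction along our ordering, we may assume $|F^{(j)}|\le CW^q$ uniformly in $j$.

Up to its $(j+1)$-st jump the PDMP stays in a compact set, so the Feynman--Kac formula applies. It gives
\[
|v_t^{(j)}(x,a)|\le C\,\E_{x,a}\Big[\mathcal E\Big(W(Z_\theta(t))^q+\int_0^tW(Z_\theta(s))^qds\Big)\Big],
\]
where $\mathcal E=\exp\big(Cl\int_0^T(1+\log W(Z_\theta(s)))\,ds\big)$. By Jensen's inequality,
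\[
\mathcal E^2\le\frac1T\int_0^T\big(eW(Z_\theta(s))\big)^{2ClT}ds .
\]
The moment bounds and the Cauchy--Schwarz inequality now bound $v^{(j)}$ by a multiple of a power of $W$, uniformly in $j$. This closes the induction.

As $j\to\infty$, $h\psi_t^{(j)}\to\hat P_tf$ by dominated convergence. The limit inherits the bounds on all derivatives, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We claim that for all $m,p$ there are $C,q$ such that, for tempered $g$,
\begin{equation}\label{stab}
\|P_t^Ng\|^N_{m,q}\le C\|g\|^N_{m,p}.
\end{equation}
Normalize $\|g\|_{m,p}^N=1$ and put $g_t=P^N_tg$. Write $\A^N=\sum_k\lambda^N_k\Delta_k$, where $\Delta_k$ is $N^{\rho_k}$ times the increment under reaction $k$. The discrete Leibniz rule gives
\[
(\partial_t-\A^N)D^\beta g_t=\sum_k\sum_{0\ne\beta'\le\beta}\binom{\beta}{\beta'}(D^{\beta'}\lambda^N_k)\,\tau^{\beta'}\Delta_kD^{\beta-\beta'}g_t ,
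\]
where $\tau^{\beta'}$ shifts $x$ forward by the lattice steps in $\beta'$. This formula is valid at the boundary too. Indeed, if $D^{\beta'}\lambda_k^N\ne0$, then reaction $k$ keeps the shifted point in the state space.

If $\rho_k\le0$, the summand involves only earlier derivatives. If $\rho_k>0$, then $\Delta_k$ is a bounded combination of first difference quotients in $x$, taken within distance $CN^{-\delta}$. The summand again involves only earlier derivatives, unless $\beta'$ is a single difference in $x$. In that case its coefficient is $O(1+\log W)$.

Let $v_t$ collect the $D^\beta g_t$ at one position in our ordering, with $|\beta|\le m$. By induction, $|v_0|\le C_1W^q$ and
\[
|(\partial_t-\A^N)v_t(z)|\le C_0\big(1+\log W(z)\big)\max_{|z'-z|\le CN^{-\delta}}|v_t(z')|+C_1W(z)^q ,
\]
with $C_0\ge1$. By \eqref{crude} we may take $q$ so large that $v_t/W^q$ is bounded for each $N$.

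Put $V_t=e^{ct}W^{q+4C_0t}$. By concavity, \eqref{lyap} holds with one constant for all exponents up to $q+4C_0T$. So for large $c$,
\[
(\partial_t-\A^N)V_t\ge4C_0(1+\log W)V_t .
\]
As $\log W$ is Lipschitz, $V_t(z')\le2V_t(z)$ in the maximum above when $N$ is large. Let $L=\sup_{t,z}|v_t|/V_t$, which is finite. Then
\[
|(\partial_t-\A^N)v_t|\le(L/2+C_1)(\partial_t-\A^N)V_t.
\]
Applying \eqref{duh} to $v$ and to $V$ gives $L\le L/2+C_1$. This proves \eqref{stab} for large $N$, and \eqref{crude} covers bounded $N$.

Thus (ii) holds, and Theorem \ref{thm:main} gives convergence for tempered outputs. Passing to the limit in \eqref{stab} gives $\|\hat P_tg\|_{m,q}\le C\|g\|_{m,p}$. Without fast reactions, \eqref{key} reads
\begin{equation}\label{simple}
P_t^Nf-\hat P_tf=\int_0^tP^N_{t-s}(B^N-B)\hat P_sf\,ds .
\end{equation}
So \eqref{taylor} and \eqref{stab} give the stated error bound for tempered $f$.

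Finally, a $C^j$ function with $\|f\|_{j,p}<\infty$ is a limit in $\|\cdot\|_{j,p+1}$ of smooth functions with compact support. The uniform bounds on $P^N_t$ and $\hat P_t$ extend both conclusions to such $f$, with $j=m$ and $j=m+2$ respectively.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:compact}]
After a cutoff, $E$ is finite and the propensities and $f$ have compact support. The proof of \eqref{stab} then works with $W\equiv1$, and it uses only $m$ derivatives of the propensities. Iterating over unit time intervals bounds both semigroups by $Ce^{Ct}$. So \eqref{simple} gives the constant $Ce^{CT}$.

Now suppose that the data are only $C^m$. Then $\Psi_t=\hat P_tf$ is continuous in $t$ with values in $C^m$, since $B$ is transport by a $C^m$ vector field plus a bounded operator on $C^m$. Let $J_\epsilon$ be a one-sided mollifier in $x$.

The commutator $[J_\epsilon,B]$ is bounded on $C^m$ uniformly in $\epsilon$. This is Friedrichs' lemma: in the term with $m+1$ derivatives, integrate by parts and use that $b$ is Lipschitz. The commutator tends to zero on smooth functions, and hence uniformly on the compact set $\{\Psi_t\}_{t\le T}$. We have
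\[
(\partial_t-\A^N)J_\epsilon\Psi_t=[J_\epsilon,B]\Psi_t+(B-B^N)J_\epsilon\Psi_t .
\]
For fixed $\epsilon$, the last term tends to zero in $C^m$. Apply \eqref{duh} and \eqref{stab}, let $N\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
We may take $E$ finite and $f$ compactly supported. Let $\mathcal I$ be the set of continuous reactants of fast reactions.

For $i\in\mathcal I$ the drift of $x_i$ is at least $-Cx_i$, since a reaction that consumes species $i$ has the factor $x_i$ in its propensity. By \eqref{speed}, the martingale part of $x_i$ has jumps and predictable quadratic variation of size $O(N^{-\alpha_i})$. By Bernstein's inequality for martingales, it exceeds a fixed level in modulus with probability at most $2e^{-cN^{\alpha_i}}$. Hence there is a compact set $\mathcal K\subset\{x\in\X:x_i>0\text{ for }i\in\mathcal I\}$ that the concentrations leave before time $T$ with probability at most $Ce^{-cN^\delta}$.

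Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ near $\mathcal K$, and with compact support in $\{x\in\X:x_i>0\text{ for }i\in\mathcal I\}$. Replace $\lambda_k^N$ by $\chi\lambda_k^N+1-\chi$ along edges, and by $\chi\lambda^N_k$ otherwise. Let the coordinates in $\mathcal I$ range over $\R$. The modified network satisfies Assumption \ref{ass} with (F1) and $W=(1+|x|^2)^{1/2}$. The coefficients of its PDMP are bounded together with all their derivatives, so Theorem \ref{thm:jac} applies to it.

Testing Theorem \ref{thm:main} with functions that vanish on $\mathcal K$ shows that this PDMP stays in $\mathcal K$. It therefore coincides with the PDMP of the original network.

Let $d_N(\theta)$ be the difference between the expected outputs of the two networks. They agree until they leave $\mathcal K$, so $\|d_N\|_{C^0}\le Ce^{-cN^\delta}$. Iterating \eqref{dtheta} gives $\|d_N\|_{C^{m+1}}\le CN^\sigma$. The interpolation inequality
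\[
\|d_N\|_{C^m}\le C\|d_N\|_{C^0}^{1/(m+1)}\|d_N\|_{C^{m+1}}^{m/(m+1)}
\]
on $\Theta$ shows that every derivative of $d_N$ is $o(N^{-\delta})$. So \eqref{rate} holds for the original network.
\end{proof}

\end{document}
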